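\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\title{\bf Invariant convex bodies for elliptic systems:\\ a short proof of the half-space criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\tp}[1]{{}^{t}\!{#1}}

\begin{document}
\maketitle

{\bf Abstract.} Kresin and Maz'ya found all strongly elliptic second order
systems with constant coefficients in a half-space that leave invariant an
orthant, or a convex body in $\R^m$ with $m+1$ normals in general position.
Their proof goes through the Poisson kernel of the system and a criterion for
matrix-valued integral transforms. We replace both by a dimension count in the
solution space of one ordinary differential system. The argument needs no
existence, uniqueness or representation theorem for the Dirichlet problem, and
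it gives a criterion for every convex body and every elliptic system of this
form. The sufficient conditions of the same authors for variable coefficients
are also proved.

\section{Main results and background}

This note deals with systems
\begin{equation}\label{S}
\sum_{j,k=1}^n{\mathcal A}_{jk}(x)\frac{\partial^2\bs u}{\partial x_j\partial x_k}
+\sum_{j=1}^n{\mathcal A}_{j}(x)\frac{\partial\bs u}{\partial x_j}=\bs 0
\end{equation}
in a domain $\Omega\subset\R^n$, whose coefficients
${\mathcal A}_{jk}={\mathcal A}_{kj}$ and ${\mathcal A}_j$ are bounded real
$(m\times m)$-matrix functions. Such a system is {\sl uniformly strongly elliptic}
if, for some $\delta>0$,
\begin{equation}\label{SE}
\sum_{j,k=1}^n({\mathcal A}_{jk}(x)\bs\zeta,\bs\zeta)\,\sigma_j\sigma_k
\geq\delta|\bs\sigma|^2|\bs\zeta|^2
\qquad(x\in\Omega,\ \bs\sigma\in\R^n,\ \bs\zeta\in\R^m).
\end{equation}
The Euclidean inner product $(\cdot,\cdot)$ is extended bilinearly to complex
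vectors, and $\tp{\mathcal A}$ is the transpose of ${\mathcal A}$.
Solutions in $\Omega$ are always taken to be bounded, of class $C^2$ in $\Omega$
and continuous in $\overline\Omega$. A set ${\mathfrak S}\subset\R^m$ is
{\sl invariant} if every solution with $\bs u(\partial\Omega)\subset{\mathfrak S}$
satisfies $\bs u(\Omega)\subset{\mathfrak S}$.

As in \cite{KM}, a {\sl convex body} ${\mathfrak S}$ is the closure of a convex
proper subdomain of $\R^m$; it may be unbounded. A unit vector $\bs\nu$ is the
{\sl outward normal} at $\bs a\in\partial{\mathfrak S}$ if near $\bs a$ the body
coincides with a set
\begin{equation}\label{N}
\{\bs a+\bs z-s\bs\nu:\ \bs z\perp\bs\nu,\ s\geq F(\bs z)\},
\qquad 0\leq F(\bs z)=o(|\bs z|)\ \text{ as }\bs z\to\bs 0.
\end{equation}
By convexity, $(\bs y-\bs a,\bs\nu)\leq0$ then holds for all $\bs y\in{\mathfrak S}$.
The set of all outward normals is denoted by ${\mathfrak N}_{\mathfrak S}$.

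\smallskip
Section 2 contains the easy direction, namely the sufficient conditions of
Kresin and Maz'ya \cite[Theorems 1 and 2]{KM}.

\begin{theorem}\label{T1}
Assume $(\ref{SE})$, and let each $\bs\nu\in{\mathfrak N}_{\mathfrak S}$ be an
eigenvector of all matrices $\tp{\mathcal A}_{jk}(x)$, $\tp{\mathcal A}_j(x)$,
$x\in\Omega$. Then the convex body ${\mathfrak S}$ is invariant for $(\ref{S})$
in either of the following cases:

{\rm (a)} $\Omega$ is bounded;

{\rm (b)} all ${\mathcal A}_j$ vanish and, for some $h>0$, $\Omega$ does not meet the cone
$K_h=\{x=(x',x_n):\ x_n<-h|x'|\}$.

\noindent
The same is true for quasilinear systems, with coefficients depending on $x$ and
$D_x\bs u$, if the hypotheses hold uniformly in the second argument.
\end{theorem}

The main results concern the system with constant real coefficients
\begin{equation}\label{S0}
{\mathfrak A}_0(D_x)\bs u=\sum_{j,k=1}^n{\mathcal A}_{jk}
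\frac{\partial^2\bs u}{\partial x_j\partial x_k}=\bs 0
\quad\text{in }\R^n_+=\{x_n>0\},\qquad{\mathcal A}_{jk}={\mathcal A}_{kj}.
\end{equation}
We assume only that it is {\sl elliptic}: the matrix
${\mathfrak A}_0(\bs\sigma)=\sum{\mathcal A}_{jk}\sigma_j\sigma_k$ is invertible
for all real $\bs\sigma\neq\bs0$. Every strongly elliptic system has this
property. In particular ${\mathcal A}_{nn}$ is invertible, and we put
$$
{\mathcal C}_{jk}={\mathcal A}_{nn}^{-1}{\mathcal A}_{jk}.
$$
The following criterion is proved in Section 3.

\begin{theorem}\label{T2}
A convex body ${\mathfrak S}$ is invariant for the elliptic system $(\ref{S0})$
if and only if each $\bs\nu\in{\mathfrak N}_{\mathfrak S}$ is an eigenvector of
all matrices $\tp{\mathcal C}_{jk}$, $1\leq j,k\leq n$.
\end{theorem}

In Section 4 we read off from it the next two statements. For strongly elliptic
systems they are Theorems 3 and 4 of \cite{KM}, the principal results of that paper.

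\begin{theorem}\label{T3}
An orthant $\{\bs u\in\R^m:\ u_1\geq\alpha_1,\dots,u_m\geq\alpha_m\}$ is invariant
for the elliptic system $(\ref{S0})$ if and only if
$$
{\mathfrak A}_0(D_x)=A\,{\rm diag}\{L_1(D_x),\dots,L_m(D_x)\}
$$
with an invertible matrix $A$ and scalar elliptic operators
$L_i(D_x)=\sum a^{(i)}_{jk}\,\partial^2/\partial x_j\partial x_k$.
\end{theorem}

\begin{theorem}\label{T4}
Suppose that ${\mathfrak N}_{\mathfrak S}$ contains $m+1$ vectors, any $m$ of which
are linearly independent. Then the convex body ${\mathfrak S}$ is invariant for the
elliptic system $(\ref{S0})$ if and only if
$$
{\mathfrak A}_0(D_x)=A\,L(D_x)
$$
with an invertible matrix $A$ and a scalar elliptic operator
$L(D_x)=\sum a_{jk}\,\partial^2/\partial x_j\partial x_k$.
\end{theorem}

The difficulty in these theorems is necessity. The proof in \cite{KM} starts from
the Shapiro--Lopatinski\u{\i} integral representation of solutions and from
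uniqueness for the Dirichlet problem. A criterion for normalized integral
transforms then shows that the Poisson kernel is diagonal or scalar. Finally, the
entries of ${\mathfrak A}_0$ are compared by a change of variables and the Fourier
transform. We use instead the explicit solutions $e^{i(\bs\xi,x')}\bs w(x_n)$,
together with their reflections in the origin, and observe that three linear
functionals vanishing on a subspace of codimension at most two are dependent.
The only fact about partial differential equations taken for granted below is the
scalar weak maximum principle in a bounded domain, and it is needed only for
sufficiency.

\smallskip
Invariant sets for elliptic and parabolic systems were introduced by Weinberger
\cite{W}. Theorem \ref{T4} for a ball, that is, the criterion for the maximum
modulus principle, is due to Maz'ya and Kresin \cite{MK}; see also their survey
\cite{KMs}. They proved the parabolic counterpart of Theorem \ref{T2} in
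\cite{KMp}. Arendt, ter Elst and Sauter \cite{AES} showed that an elliptic system
generating a positive semigroup decouples, which is a parabolic relative of
Theorem \ref{T3}. Sufficient conditions for the convex hull property of weak
solutions are given by \v{C}e\v{s}\'{\i}k \cite{C}. We know of no earlier proof of
Theorem \ref{T2} for arbitrary bodies, and of no proof of Theorems \ref{T3} and
\ref{T4} other than that of \cite{KM}.

Several ingredients are borrowed. Sufficiency is proved by projecting on the
normals, exactly as in \cite{KM}. Lemmas \ref{L1} and \ref{L2} are known, and we
include direct proofs; the barrier in Lemma \ref{L2} is that of Landis's growth
lemma \cite{L}. The tangential perturbation in Lemma \ref{L3} is the one used in
\cite{KM,KMp}, applied here to a solution rather than to a kernel. The splitting
into decaying and growing exponential solutions is standard in the theory of
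elliptic boundary value problems \cite{ADN}. The linear algebra of Section 4 is
also found in \cite{KM}. The new step is the dimension count in Section 3.

\section{Sufficient conditions for invariance in bounded and unbounded domains}

The first lemma is a form of \cite[Theorem 18.8]{R}.

\begin{lemma}\label{L1}
For every point $\bs p$ outside a convex body ${\mathfrak S}$ there is a point
$\bs a\in\partial{\mathfrak S}$ with an outward normal $\bs\nu$ such that
$(\bs p-\bs a,\bs\nu)>0$.
\end{lemma}

\begin{proof}
Take a closed ball $B$ in the interior of ${\mathfrak S}$ and the largest
$t\in[0,1]$ for which $B_t=(1-t)B+t\bs p$ lies in ${\mathfrak S}$. Then $0<t<1$,
and the ball $B_t$ touches $\partial{\mathfrak S}$ at a point
$\bs a=(1-t)\bs b+t\bs p$ with $\bs b\in B$. Near $\bs a$ the boundary lies
between $B_t$ and a supporting hyperplane, so the normal $\bs\nu$ at $\bs a$ exists.
Since $\bs b$ is an interior point,
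$t(\bs p-\bs a,\bs\nu)=(1-t)(\bs a-\bs b,\bs\nu)>0$.
\end{proof}

Let $L=\sum a_{jk}(x)\,\partial^2/\partial x_j\partial x_k+\sum a_j(x)\,\partial/\partial x_j$
be a scalar operator with bounded coefficients and
$\sum a_{jk}\sigma_j\sigma_k\geq\delta|\bs\sigma|^2$, $\delta>0$. The weak maximum
principle \cite[Theorem 3.1]{GT} says that, for a bounded open set $G$ and
$v\in C^2(G)\cap C(\overline G)$, the inequalities $Lv\geq0$ in $G$ and $v\leq0$
on $\partial G$ imply $v\leq0$ in $G$.

\begin{lemma}\label{L2}
Let all $a_j$ vanish and let $\Omega\cap K_h=\emptyset$. If $v$ is a bounded
solution of $Lv=0$ in $\Omega$ and $v\leq0$ on $\partial\Omega$, then $v\leq0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose $M=\sup v>0$. For $R>0$ put $\rho(x)=|x/R+\bs e_n|$. There is $r\in(0,1)$,
independent of $R$, such that the ball $\{\rho<r\}$ lies in $K_h$. Thus
$\rho\geq r$ on $\overline\Omega$. Fix $s>0$ with $(s+2)\delta\geq\sup\sum a_{jj}$.
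Then
$L\rho^{-s}\geq sR^{-2}\rho^{-s-2}\big((s+2)\delta-\sum a_{jj}\big)\geq0$, and the
weak maximum principle gives
$$
v\leq M\,\frac{r^{-s}-\rho^{-s}}{r^{-s}-2^{-s}}\qquad\text{in }\Omega\cap\{\rho<2\},
$$
because the right-hand side is nonnegative on $\partial\Omega$ and equals $M$ where
$\rho=2$. For fixed $x$ we have $\rho(x)\to1$ as $R\to\infty$. Hence
$M\leq M(r^{-s}-1)/(r^{-s}-2^{-s})<M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bs u$ be a solution with boundary values in ${\mathfrak S}$, and let $\bs\nu$
be the normal at a point $\bs a$. The inner product of (\ref{S}) with $\bs\nu$ is
the equation $Lv=0$ for $v=(\bs u-\bs a,\bs\nu)$, with
$a_{jk}=({\mathcal A}_{jk}\bs\nu,\bs\nu)$ and $a_j=({\mathcal A}_j\bs\nu,\bs\nu)$.
It is uniformly elliptic by (\ref{SE}), and $v\leq0$ on $\partial\Omega$. So
$v\leq0$ in $\Omega$, by the weak maximum principle in case (a) and by
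Lemma \ref{L2} in case (b). Lemma \ref{L1} now gives
$\bs u(\Omega)\subset{\mathfrak S}$. In the quasilinear case, substitute the given
solution into the coefficients and apply the linear result.
\end{proof}

\section{Criterion for the invariance of an arbitrary convex body in a half-space}

\begin{lemma}\label{L3}
Let ${\mathfrak S}$ be invariant for $(\ref{S0})$ and let
$\bs\nu\in{\mathfrak N}_{\mathfrak S}$. If a bounded, possibly complex-valued,
solution $\bs v$ of $(\ref{S0})$ satisfies $(\bs v,\bs\nu)=0$ on $\partial\R^n_+$,
then $(\bs v,\bs\nu)=0$ in $\R^n_+$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts, we may assume that $\bs v$ is real. Let $\bs\nu$
be the normal at $\bs a$ and fix $\kappa>0$. By (\ref{N}) and the boundedness of
$\bs v$, the solution $\bs u=\bs a+\varepsilon(\bs v-\kappa\bs\nu)$ has boundary
values in ${\mathfrak S}$ when $\varepsilon>0$ is small. Invariance gives
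$(\bs u-\bs a,\bs\nu)\leq0$, that is, $(\bs v,\bs\nu)\leq\kappa$ in $\R^n_+$.
Let $\kappa\to0$, and repeat the argument with $-\bs v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) {\sl Necessity.} Since ${\mathcal C}_{nn}=I$, there is nothing to prove for
$n=1$. Let $n\geq2$. Fix $\bs\nu\in{\mathfrak N}_{\mathfrak S}$ and
$\bs\xi\in\R^{n-1}\setminus\{\bs0\}$, and put
$$
P=\sum_{j<n}\xi_j\,{\mathcal C}_{jn},\qquad
Q=\sum_{j,k<n}\xi_j\xi_k\,{\mathcal C}_{jk}.
$$
The function $\bs v(x)=e^{i(\bs\xi,x')}\bs w(x_n)$ satisfies
${\mathfrak A}_0(D_x)\bs v=\bs0$ in $\R^n$ exactly when
\begin{equation}\label{ODE}
\bs w''=Q\bs w-2iP\bs w'.
\end{equation}
Let $W$ be the $2m$-dimensional complex space of solutions of (\ref{ODE}) on $\R$.
No characteristic root of (\ref{ODE}) has the form $i\tau$ with $\tau\in\R$,
because the matrix
$\tau^2I+2\tau P+Q={\mathcal A}_{nn}^{-1}{\mathfrak A}_0(\bs\xi,\tau)$ is invertible.
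Therefore $W=W_+\oplus W_-$, where $W_\pm$ consists of the solutions $\bs w(t)$
that tend to zero as $t\to\pm\infty$.

Consider three linear functionals on $W$:
$$
\ell_0(\bs w)=(\bs w(0),\bs\nu),\qquad
\ell_1(\bs w)=(\bs w'(0),\bs\nu),\qquad
\ell_2(\bs w)=(\bs w''(0),\bs\nu).
$$
Let $\bs w\in W_\pm\cap\ker\ell_0$. The operator ${\mathfrak A}_0(D_x)$ is
unchanged by $x\mapsto-x$, so $\bs v(\pm x)$ is a bounded solution in $\R^n_+$,
and its boundary values are orthogonal to $\bs\nu$. By Lemma \ref{L3},
$(\bs w(\pm t),\bs\nu)=0$ for all $t\geq0$. Thus all three functionals vanish on
$$
(W_+\cap\ker\ell_0)\oplus(W_-\cap\ker\ell_0).
$$
This subspace has codimension at most two in $W$, so the three functionals are
linearly dependent. But $\ell_0$ and $\ell_1$ are independent, since $\bs w(0)$
and $\bs w'(0)$ can be prescribed freely. Hence $\ell_2=c_0\ell_0+c_1\ell_1$ for
some $c_0,c_1\in\mathbb C$. By (\ref{ODE}), this means that
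$$
(\bs w(0),\tp Q\bs\nu)-2i\,(\bs w'(0),\tp P\bs\nu)
=c_0\,(\bs w(0),\bs\nu)+c_1\,(\bs w'(0),\bs\nu)
$$
for arbitrary $\bs w(0)$ and $\bs w'(0)$. So the real vectors $\tp Q\bs\nu$ and
$\tp P\bs\nu$ are multiples of $\bs\nu$. The choice $\bs\xi=\bs e_j$ shows that
$\bs\nu$ is an eigenvector of $\tp{\mathcal C}_{jj}$ and $\tp{\mathcal C}_{jn}$
for $j<n$. The choice $\bs\xi=\bs e_j+\bs e_k$ then gives the same for
$\tp{\mathcal C}_{jk}=\tp{\mathcal C}_{kj}$, $j<k<n$.

\smallskip
(ii) {\sl Sufficiency.} Let $\bs\nu$ be the normal at $\bs a$ and let
$\tp{\mathcal C}_{jk}\bs\nu=a_{jk}\bs\nu$. For $\bs\sigma\neq\bs0$ the number
$\sum a_{jk}\sigma_j\sigma_k$ is an eigenvalue of the invertible matrix
${\mathcal A}_{nn}^{-1}{\mathfrak A}_0(\bs\sigma)$, so it is not zero. Since
$a_{nn}=1$, this quadratic form is positive definite. If $\bs u$ solves (\ref{S0})
with boundary values in ${\mathfrak S}$, then $v=(\bs u-\bs a,\bs\nu)$ is a
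bounded solution of $\sum a_{jk}\,\partial^2v/\partial x_j\partial x_k=0$ and is
nonpositive on $\partial\R^n_+$. Hence $v\leq0$ by Lemma \ref{L2}. (After a linear
change of variables, this is just the maximum principle for bounded harmonic
functions in a half-space.) By Lemma \ref{L1}, all values of $\bs u$ lie in
${\mathfrak S}$.
\end{proof}

\section{Criteria for orthants and for bodies with normals in general position}

\begin{proof}[Proof of Theorem \ref{T3}]
The normals of an orthant are $-\bs e_1,\dots,-\bs e_m$. By Theorem \ref{T2},
invariance is equivalent to all ${\mathcal C}_{jk}$ being diagonal. If they are,
the required factorization holds with $A={\mathcal A}_{nn}$, and each $L_i$ is
elliptic because $\det{\mathfrak A}_0(\bs\sigma)\neq0$ for $\bs\sigma\neq\bs0$.
Conversely, the factorization, written with $a^{(i)}_{jk}=a^{(i)}_{kj}$, gives
${\mathcal C}_{jk}={\rm diag}\{a^{(1)}_{jk}/a^{(1)}_{nn},\dots,a^{(m)}_{jk}/a^{(m)}_{nn}\}$.
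\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\bs\nu_1,\dots,\bs\nu_{m+1}$ be the given normals. Then
$\bs\nu_{m+1}=\sum_{i=1}^m\gamma_i\bs\nu_i$ with all $\gamma_i\neq0$. If a matrix
has these normals as eigenvectors, with eigenvalues $\lambda_1,\dots,\lambda_{m+1}$,
then $\sum_{i=1}^m\gamma_i(\lambda_i-\lambda_{m+1})\bs\nu_i=\bs0$. So all
$\lambda_i$ coincide, and the matrix is scalar. By Theorem \ref{T2}, invariance is
therefore equivalent to all ${\mathcal C}_{jk}$ being scalar. As in the preceding
proof, this is equivalent to ${\mathfrak A}_0(D_x)=A\,L(D_x)$ with $A$ invertible
and $L$ elliptic.
\end{proof}

\end{document}
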